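\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Pmom}{\mathbf{P}}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Ad}{Ad}
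\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\title[Half-sided modular inclusions of the $P(\phi)_2$ models]{Half-sided modular inclusions of the $P(\phi)_2$ models and light-front quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the relative commutants of the half-sided modular inclusions that the $P(\phi)_2$ quantum field theories define on a light ray. For every interaction polynomial and every vacuum with the usual properties, they form the net of the free $U(1)$ current, and the interacting vacuum restricts to the Fock vacuum of this current. In particular, these inclusions are never singular. We also compute the expectation value of the light-front Hamiltonian in all coherent states of the current. It is given by the canonical expression, with couplings renormalized by equal-time vacuum expectation values as predicted by Burkardt. The proofs are non-perturbative. They rest on a general criterion for two inclusions to have the same local net, and on the construction of the propagator from the time-zero line to the light ray.
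\end{abstract}

\maketitle

\section{Introduction}

A quantum field theory on two-dimensional Minkowski space can be described by the von Neumann algebras of the observables localized in its subregions \cite{Haag}. Much of this information is carried by the algebra $\M$ of a single wedge, together with the translations and the vacuum vector. Shifting the wedge into itself along one of its bounding light rays produces a subalgebra $\N\subset\M$, and this inclusion is half-sided modular \cite{Borchers,Wiesbrock,ArakiZsido}. Its relative commutant $\N'\cap\M$ consists of the observables on a finite segment of the light ray. If there are enough of them, they form a chiral conformal field theory \cite{GLW}, even when the original theory is massive.

Whether such observables survive an interaction is a delicate question. They exist for free fields and for conformal nets, and also in the Ising model \cite{BLM}. On the other hand, there are \emph{singular} inclusions, with $\N'\cap\M=\Cl1$, coming from free products \cite{LTU} and from twisted Fock spaces \cite{CL}. Lechner and Scotford \cite{LS} showed that an arbitrarily weak interaction can suffice: every non-trivial warped convolution of the free massive field is singular. They also pointed out the lack of methods for \emph{excluding} this case. For the $P(\phi)_2$ models, the basic interacting examples of constructive field theory, the relative commutant has to our knowledge not been determined before.

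The same question underlies light-front quantization \cite{Dirac,LKS,Driessler77}. There one postulates that an interacting scalar field restricts to a light ray as a free current, that the vacuum is the Fock vacuum of this current, and that the interaction appears only in the generator $P_-$ of translations transverse to the ray. The canonical expression for $P_-$ is known to disagree with equal-time quantization. Burkardt \cite{Burkardt,BCH} argued from perturbation theory that the discrepancy is a shift of the couplings by vacuum expectation values. The non-perturbative status of this rule has been called into question \cite{FKW}.

The purpose of this article is to prove these statements about the current, the vacuum and the couplings for $P(\phi)_2$. We recall the free inclusion in Section~\ref{sec:free}. In Section~\ref{sec:cocycles} we give a general criterion for two half-sided inclusions to have isomorphic local nets (Prop.~\ref{prop:criterion}). It asks only for a cocycle of isometries, whose unitarity then follows from positivity of the energy.

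The interacting inclusions are defined in Section~\ref{sec:models}. Our main result is Theorem~\ref{thm:main}: their local net is the $U(1)$-current net in its vacuum state, whatever the interaction polynomial. Theorem~\ref{thm:hamiltonian} identifies the current as the infinite boost limit of the time-zero field $\pi+\partial_x\phi$ and establishes Burkardt's rule for the expectation values of $P_-$ in coherent states. Both theorems assume only standard properties of the vacuum, and the size of the coupling plays no role in the proofs. We compare with light-front quantization in Section~\ref{sec:lf} and give the proofs in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

One question remains open. We do not decide whether the current generates the \emph{whole} Hilbert space from the vacuum. We show that anything it misses is located at light-like infinity, and return to this point in Section~\ref{sec:conclusion}.

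\section{Half-sided inclusions on a light ray}\label{sec:free}

\begin{definition}
A \emph{Borchers triple with unique vacuum} $(\M,T,\Om)$ consists of a von Neumann algebra $\M$ on a Hilbert space $\Hil$, a cyclic and separating unit vector $\Om$, and a unitary group $T(s)=e^{isP_+}$ with $P_+\geq0$ and $\ker P_+=\Cl\Om$, such that $\alpha_s:=\Ad T(s)$ maps $\M$ into itself for $s\geq0$.
\end{definition}

We write $\om=\langle\Om,\,\cdot\,\Om\rangle$, and $\Delta$ for the modular operator of $(\M,\Om)$. By Borchers' theorem \cite{Borchers}, the unitaries $\Lambda(e^{-2\pi t}):=\Delta^{it}$ satisfy $\Lambda(\eps)T(s)\Lambda(\eps)^*=T(\eps s)$, so that $\N=\alpha_1(\M)\subset\M$ is half-sided modular. The \emph{local net} and the \emph{local subspace} of the triple are
\begin{align*}
\A(a,b):=\alpha_a(\M)\cap\alpha_b(\M)',\qquad \Hil_\loc:=\overline{\A(a,b)\Om}.
\end{align*}
The latter does not depend on the bounded interval $(a,b)$. Following \cite{LS}, the triple is called \emph{standard} if $\Hil_\loc=\Hil$, \emph{singular} if $\Hil_\loc=\Cl\Om$, and \emph{intermediate} otherwise. We denote by $\M_\loc\subset\M$ the von Neumann algebra generated by the $\A(I)$ with $I\subset\Rl_+$.

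\medskip

Our reference example is the free field of mass $m>0$, with Fock space $\F$, vacuum $\Om_0$, Hamiltonian $H_0$ and time evolution $\beta^0_t=\Ad e^{itH_0}$. The Weyl operators
\begin{align*}
W(u,v)=\exp i\big(\phi(v)-\pi(u)\big)
\end{align*}
shift the time-zero fields, $W(u,v)^*\phi\,W(u,v)=\phi+u$ and $W(u,v)^*\pi\,W(u,v)=\pi+v$. We also label them by the Klein--Gordon solution with Cauchy data $(u,v)$. Those with data in a bounded open interval $I$ generate a factor $\R(I)$, for which $\Om_0$ is separating. The commutant of $\R(I)$ is generated by the $\R(J)$ with $J\cap I=\emptyset$ \cite{Araki}. Elements of some $\R(I)$ will be called \emph{local}.

Let $\M_0$ be generated by the $\R(0,\ell)$, $\ell>0$, and let $\alpha^0_s$ be the translation by $(t,x)=(s,s)$. These data define a standard triple, whose local net $\A_0$ is the $U(1)$-current net \cite{BSM,GLW,LS}. Namely, for real $f\in C_c^\infty(\Rl)$ put
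\begin{align*}
w_0(f)=\exp\Big(-2i\int f(r)\,\tfrac{d}{dr}\phi(r,r)\,dr\Big).
\end{align*}
This is the Weyl operator of the finite energy solution $u_f$ with $u_f(r,r)=f(r)$. With $\hat f(p)=\int f(r)e^{ipr}dr$ and $\langle f,g\rangle=\frac1\pi\int_0^\infty p\,\overline{\hat f(p)}\hat g(p)\,dp$, one has
\begin{align}\label{eq:weyl}
w_0(f)w_0(g)=e^{-i\im\langle f,g\rangle}w_0(f+g),\qquad \langle\Om_0,w_0(f)\Om_0\rangle=e^{-\frac12\langle f,f\rangle}.
\end{align}
The $w_0(f)$ with $\supp f\subset I$ generate $\A_0(I)$ if $I$ is bounded, $\M_0$ if $I=\Rl_+$, and $\M_0'$ if $I=\Rl_-$. Moreover $\A_0(a,b)\vee\A_0(b,c)=\A_0(a,c)$, and the modular group acts by $w_0(f)\mapsto w_0(f(\cdot/\eps))$.

We will compare $w_0(f)$ with the Weyl operator that has the Cauchy data of the massless wave $f(\frac{t+x}2)$,
\begin{align}\label{eq:Wf}
W_f:=W(u,u'),\qquad u(x)=f(x/2).
\end{align}

\begin{lemma}\label{lem:free}\leavevmode
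\begin{enumerate}
\item[a)] If $\supp f\subset[0,s]$ with $s\leq1$, the Cauchy data of $w_0(f)$ and $W_f$ differ by a pair $(h,k)$ with $\|h\|_{H^1}+\|k\|_{2}\leq Cs^{3/2}\|f\|_\infty$.
\item[b)] For all $\ell,s>0$ there is $\ell'$ such that $\R(0,\ell)\subset\A_0(0,s)\vee\alpha^0_s(\R(0,\ell'))$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) In the coordinates $r=\frac{t+x}{2}$, $\rho=\frac{x-t}2$, the field equation reads $\partial_r\partial_\rho u=m^2u$. By locality, the Cauchy data of $u_f$ are supported in $[0,2s]$, and $u_f$ vanishes for $r\geq s$, $\rho\geq0$. So for $0\leq r,\rho\leq s$,
\begin{align*}
u_f(r,\rho)=f(r)-m^2\int_0^\rho d\rho'\int_r^s dr'\,u_f(r',\rho').
\end{align*}
Iteration gives $|u_f|\leq C\|f\|_\infty$ on this square. Hence the first derivatives of $u_f-f(r)$ are bounded there by $Cs\|f\|_\infty$. Restricting to $t=0$ gives the claim.

b) Let $u$ be a solution with smooth Cauchy data compactly supported in $(0,\ell)$. Choose $f\in C_c^\infty(0,2s)$ with $f(r)=u(r,r)$ for $r\leq s$. The Weyl operator of $u-u_f$ commutes with all $w_0(g)$, $\supp g\subset(-\infty,s)$, so it lies in $\alpha_s^0(\M_0)$. Since it is local, duality shows that it lies in $\alpha^0_s(\R(0,\ell'))$ for some $\ell'\geq2s$ depending only on $\ell$ and $s$. Finally, $w_0(f)\in\A_0(0,s)\vee\A_0(s,2s)$ and $\A_0(s,2s)\subset\alpha^0_s(\R(0,2s))$.
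\end{proof}

The next lemma is a version of the uniqueness of ground states of linear fields \cite{Weinless}. We include its short proof.

\begin{lemma}\label{lem:ground}
Let $\theta$ be a representation of the net $\A_0$ which is normal on each $\A_0(I)$. Assume that the translations are implemented by $e^{isP_+}$ with $P_+\geq0$ and $\ker P_+=\Cl\Om$, $\|\Om\|=1$. Then there is $q\in\Rl$ such that
\begin{align*}
\langle\Om,\theta(w_0(f))\Om\rangle=e^{iq\int f}\,e^{-\frac12\langle f,f\rangle}.
\end{align*}
\end{lemma}
\begin{proof}
Write the left hand side as $\chi(f)e^{-\frac12\langle f,f\rangle}$ and put $g_s=g(\cdot-s)$. By \eqref{eq:weyl},
\begin{align*}
\langle\Om,\theta(w_0(f))\,e^{isP_+}\theta(w_0(g))\Om\rangle
=e^{-\frac12\langle f,f\rangle-\frac12\langle g,g\rangle-\langle f,g_s\rangle}\,\chi(f+g_s).
\end{align*}
Both the left hand side and $\langle f,g_s\rangle$ extend to bounded analytic functions of $s$ in the upper half plane, and hence so does $\chi(f+g_s)$. Reversing the order of the two operators gives a bounded extension to the lower half plane. Thus $\chi(f+g_s)$ is constant in $s$.

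Taking the mean over $s$ and using $\langle f,g_s\rangle\to0$ as $|s|\to\infty$, we obtain $\chi(f+g)=\chi(f)\chi(g)$. Since also $\chi(-f)=\overline{\chi(f)}$, the function $\chi$ is a unitary character of $C_c^\infty(\Rl)$. It is translation invariant, and continuous by normality. Therefore $\chi(f)=e^{iq\int f}$.
\end{proof}

\section{Half-sided inclusions and characteristic cocycles}\label{sec:cocycles}

In this section, $I\mapsto\R(I)$ may be any net of factors over the bounded open intervals such that disjoint intervals have commuting algebras. We compare two dynamics on this net.

\begin{definition}\label{def:flow}
A \emph{light-like flow} is a one-parameter group $\alpha$ of automorphisms of the algebra of local operators such that for $s\geq0$,
\begin{align*}
\alpha_s(\R(a,b))\subset\R(a,b+2s),\qquad\alpha_{-s}(\R(a,b))\subset\R(a-2s,b).
\end{align*}
A \emph{vacuum} for $\alpha$ is a representation, normal on each $\R(I)$, with the following properties. The flow is implemented by a unitary group $T$ which, together with $\M:=\bigvee_\ell\R(0,\ell)$ and a vector $\Om$, forms a Borchers triple with unique vacuum. Moreover, $\R(I)'$ is generated by the $\R(J)$ with $J\cap I=\emptyset$.
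\end{definition}

Normal representations of factors are faithful, so we identify $\R(I)$ with its image. An element of $\A(0,s)$ commutes with $\R(J)$ for $J\subset\Rl_-$. It also does so for $J\subset(2s,\infty)$, because then $\R(J)\subset\alpha_s(\M)$. Hence $\A(0,s)\subset\R(0,2s)$, and
\begin{align}\label{eq:relcomm}
\A(0,s)=\Big\{x\in\bigcup_\ell\R(0,\ell)\;:\;[x,\alpha_s(\R(0,\ell))]=0\text{ for all }\ell\Big\}.
\end{align}

\begin{definition}\label{def:cocycle}
Let $\alpha^0,\alpha$ be light-like flows. A \emph{characteristic cocycle} from $\alpha^0$ to $\alpha$ is a family of isometries $Y_L(s)\in\R(0,L+s)$, defined for each $s>0$ and all sufficiently large $L$, such that
\begin{enumerate}
\item[i)] $Y_L(s)\,\alpha^0_s(x)=\alpha_s(x)\,Y_L(s)$ for $x\in\R(0,L-2s)$,
\item[ii)] $Y_L(s+s')=Y_L(s)\,\alpha^0_s(Y_{L-s}(s'))$,
\item[iii)] on each $\R(I)$, the maps $x\mapsto Y_L(s)xY_L(s)^*$ and $x\mapsto Y_L(s)^*xY_L(s)$ are independent of $L$ for large $L$.
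\end{enumerate}
\end{definition}

One should think of $Y_L(s)$ as the interaction picture propagator for the region $0<t<s$, $t<x<L$, whose left boundary is a segment of the light ray. A limit of propagators for such a region could lose probability into the light-like boundary, which is why only isometries are required. The first part of the following result shows that this does not happen.

\begin{proposition}\label{prop:criterion}
Let $\alpha^0,\alpha$ be light-like flows with vacua and local nets $\A_0,\A$, and let $Y$ be a characteristic cocycle from $\alpha^0$ to $\alpha$.
\begin{enumerate}
\item[a)] $Y_L(s)$ is unitary for large $L$.
\item[b)] There are normal isomorphisms $\theta:\A_0(I)\to\A(I)$, compatible with inclusions of intervals, such that $\theta\alpha^0_s=\alpha_s\theta$, and $\theta=\Ad Y_L(s)$ on $\A_0(0,s)$ for large $L$. In particular, one of the triples is singular if and only if the other one is.
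\item[c)] If $\alpha^0$ has the property stated in Lemma~\ref{lem:free}~b), then $\M=\A(0,s)\vee\alpha_s(\M)$ for every $s>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Throughout, $L$ is taken large enough for the operators at hand.

a) By iii), the projection $e(s)=Y_L(s)Y_L(s)^*$ is independent of $L$. By i), it commutes with $\alpha_s(\R(0,L-2s))$ for all large $L$, so that $e(s)\in\A(0,s)$. By ii) and i),
\begin{align*}
e(s+s')=Y_L(s)\,\alpha^0_s(e(s'))\,Y_L(s)^*=\alpha_s(e(s'))\,e(s).
\end{align*}
Thus the projections $e(a,b):=\alpha_a(e(b-a))\in\A(a,b)$ satisfy $e(a,c)=e(a,b)e(b,c)$. They commute for disjoint intervals, and hence, by subdivision, for all intervals.

It follows that $\langle e(s)\Om,T(t)e(s)\Om\rangle=\om\big(e(s)\alpha_t(e(s))\big)$ is even in $t$. As $P_+\geq0$, this forces $e(s)\Om\in\ker P_+=\Cl\Om$. Since $\Om$ is separating for $\M$ and $e(s)\neq0$, we get $e(s)=1$.

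b) For $x\in\A_0(0,s)$, the operator $\theta_s(x):=Y_L(s)xY_L(s)^*$ is independent of $L$. By i), it commutes with $\alpha_s(\R(0,L-2s))$ for all large $L$, so it belongs to $\A(0,s)$ by \eqref{eq:relcomm}. In the same way, $Y_L(s)^*yY_L(s)\in\A_0(0,s)$ for $y\in\A(0,s)$. So $\theta_s$ is an isomorphism onto $\A(0,s)$.

Elements of $\A_0(0,s)$ commute with $\alpha^0_s(Y_{L-s}(s'))$. Hence $\theta_{s+s'}$ extends $\theta_s$ by ii). For $x\in\A_0(0,s')$, properties ii) and i) give
\begin{align*}
\theta_{s+s'}(\alpha^0_s(x))=Y_L(s)\,\alpha^0_s(\theta_{s'}(x))\,Y_L(s)^*=\alpha_s(\theta_{s'}(x)).
\end{align*}
The maps $\theta:=\alpha_a\,\theta_{b-a}\,\alpha^0_{-a}$ on $\A_0(a,b)$ are therefore compatible and covariant.

c) Let $x\in\R(0,\ell)$. The operator $Y_L(s)^*xY_L(s)$ is independent of $L$ and lies in some $\R(0,\ell_1)$, hence in $\A_0(0,s)\vee\alpha^0_s(\R(0,\ell'))$ for some $\ell'$. Applying $\Ad Y_L(s)$ with $L\geq\ell'+2s$ yields $x\in\A(0,s)\vee\alpha_s(\R(0,\ell'))$.
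\end{proof}

\section{The $P(\phi)_2$ inclusions and their local nets}\label{sec:models}

\subsection{Definition of the interacting inclusions}

From now on, $\R$ is the time-zero net of Section~\ref{sec:free}. Let $\Pol$ be a real polynomial of degree $d\geq2$ which is bounded from below. For a bounded interval $I$, put
\begin{align*}
V(I)=\int_I\wick{\Pol(\phi(x))}\,dx,\qquad H_I=H_0+V(I),
\end{align*}
with Wick ordering relative to the mass $m$. We use the following facts \cite{GJ85,SHK}.
\begin{itemize}
\item For real bounded functions $g_k$ supported in $\overline I$, the Wick polynomials $\sum_k\wick{\phi^k}(g_k)$ are commuting selfadjoint operators affiliated with $\R(I)$. For $k\geq1$, one has $\|\wick{\phi^k}(g)\Om_0\|\leq C_k\|g\|_2$.
\item $H_I$ is essentially selfadjoint on $C^\infty(H_0)$.
\item For $x\in\R(a,b)$, the operator $\beta_t(x)=e^{itH_I}xe^{-itH_I}$ lies in $\R(a-|t|,b+|t|)$, and is independent of $I$ once $I$ contains this interval.
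\end{itemize}
The time evolution $\beta_t$ commutes with the spatial shifts. The resulting translations $\alpha_s$ by $(s,s)$ form a light-like flow.

We consider a representation of $\R$ on a Hilbert space $\Hil$ with the following properties.
\begin{enumerate}
\item[(V1)] It is normal on each $\R(I)$. The spacetime translations are implemented by $e^{i(tH-x\Pmom)}$, where $P_+:=H-\Pmom$ and $P_-:=H+\Pmom$ are positive. There is a cyclic invariant unit vector $\Om$, and $\ker P_+=\Cl\Om$.
\item[(V2)] $\R(I)'$ is generated by the $\R(J)$ with $J\cap I=\emptyset$.
\end{enumerate}
The condition on $\ker P_+$ holds whenever the vacuum is unique and there is a mass gap. Representations with (V1) are provided by the constructive theory, for instance for every $\Pol$ at weak coupling \cite{GJ70,GJS}. Property (V2) is Haag duality, proved by Driessler \cite{Driessler79} for the pure Wightman states of $P(\phi)_2$.

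By the Reeh--Schlieder theorem, $\Om$ is cyclic and separating for the wedge algebra $\M=\bigvee_\ell\R(0,\ell)$. So we have a vacuum in the sense of Def.~\ref{def:flow}, with $T(s)=e^{isP_+}$. Our main result describes its local net.

\begin{theorem}\label{thm:main}
Let $(\M,T,\Om)$ be the Borchers triple of a $P(\phi)_2$ model in a representation satisfying {\rm(V1)} and {\rm(V2)}. There are unitaries $w(f)$ on $\Hil$, for real $f\in C_c^\infty(\Rl)$, with the following properties.
\begin{enumerate}
\item[a)] They satisfy the Weyl relations of the free current, $\alpha_s(w(f))=w(f(\cdot-s))$, and
\begin{align*}
\langle\Om,w(f)\Om\rangle=e^{-\frac12\langle f,f\rangle}.
\end{align*}
\item[b)] $\A(I)=\{w(f):\supp f\subset I\}''$ for every bounded interval $I$. The restriction of $(\M_\loc,T,\Om)$ to $\Hil_\loc$ is unitarily equivalent to the triple of the free field. In particular, $(\M,T,\Om)$ is not singular.
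\item[c)] $\M=\A(0,s)\vee\alpha_s(\M)$ for every $s>0$.
\end{enumerate}
\end{theorem}

By this theorem, $P_+$ acts on $\Hil_\loc$ as in the free theory. To compute the transverse generator $P_-$, we assume in addition that the time-zero fields have finite second moments in the interacting vacuum.
\begin{enumerate}
\item[(V3)] For $h\in C_c^\infty(-1,1)$ and $1\leq k<d$, the vector $\Om$ lies in the domains of $\wick{\phi^k}(h)$ and $\pi(h)$. Moreover, $\|\wick{\phi^k}(h)\Om\|\leq C\|h\|_2$, and $\|\pi(h)\Om\|$ is bounded by some $C^n$-norm of $h$.
\end{enumerate}
The first bound follows from H\"older's inequality and hypercontractivity if the distribution of the time-zero field on $(-1,1)$ has an $L^p$ density, $p>1$, with respect to the free one. For such regularity properties of the constructed vacua see \cite{Newman,FS}, and for bounds on $\pi$ see \cite{GJ72}.

By (V3) and translation invariance, $\om(\wick{\phi^k}(h))=\langle\wick{\phi^k}\rangle\int h$ with constants $\langle\wick{\phi^k}\rangle$. We define the full potential and its renormalized version by
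\begin{align}\label{eq:Ueff}
U(a)=\tfrac12m^2a^2+\Pol(a),\qquad U_\eff(a)=\sum_{k=1}^d\frac{a^k}{k!}\,\big\langle\wick{U^{(k)}(\phi)}\big\rangle .
\end{align}

\begin{theorem}\label{thm:hamiltonian}
Assume {\rm(V1)--(V3)}, and let $f\in C_c^\infty(\Rl)$ be real.
\begin{enumerate}
\item[a)] If $\supp f\subset\Rl_+$, then $w(f)\Om=\lim_{\eps\to0}\Lambda(\eps)^{-1}W_{f(\cdot/\eps)}\Om$, with the time-zero Weyl operators \eqref{eq:Wf}.
\item[b)] The vector $w(f)\Om$ lies in the form domain of $P_-$, and
\begin{align}\label{eq:burkardt}
\big\|P_-^{1/2}w(f)\Om\big\|^2=2\int_\Rl U_\eff(f(r))\,dr .
\end{align}
\end{enumerate}
\end{theorem}

\subsection{Light-front quantization and Burkardt's rule}\label{sec:lf}

In light-front quantization one starts from the Fock representation of the current and from the formal Hamiltonian $2\int\wick{U(\phi(r,r))}\,dr$, normal ordered with respect to the current. Up to a constant, its expectation value in the coherent state $w_0(f)\Om_0$ is $2\int U(f(r))\,dr$.

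Theorem~\ref{thm:main} shows that the kinematical part of this prescription is exact. The interacting theory contains the free current on the light ray, it contains no other observables on a finite segment, and its vacuum is the Fock vacuum for them. There is no conflict with Haag's theorem, which concerns spacelike lines. The modular unitaries $\Lambda(\eps)$ act on the translations as boosts. Theorem~\ref{thm:hamiltonian}~a) thus says that the current is the time-zero field $\pi+\partial_x\phi$ seen from the infinite momentum frame \cite{Weinberg}.

Theorem~\ref{thm:hamiltonian}~b) shows that the dynamical part of the prescription is correct in all coherent states, provided $U$ is replaced by $U_\eff$. Since $P_-\geq0$, it implies $U_\eff\geq0$, so the linear term in \eqref{eq:Ueff} vanishes. For $\Pol(a)=\lambda a^4$ one finds
\begin{align*}
U_\eff(a)=\tfrac12\big(m^2+12\lambda\langle\wick{\phi^2}\rangle\big)\,a^2+4\lambda\langle\phi\rangle\,a^3+\lambda a^4 .
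\end{align*}
The first coefficient contains Burkardt's mass shift \cite{Burkardt,BCH}. The cubic term shows where spontaneous symmetry breaking is recorded: different phases give the same state on the light ray, but different Hamiltonians.

\subsection{Analysis of the interacting inclusions}\label{sec:proof1}

We prove Theorem~\ref{thm:main} by constructing a characteristic cocycle. The construction takes place in Fock space. It combines Segal's use of the Trotter formula to control propagation \cite{Segal} with the causal factorization of local scattering operators, which goes back to Bogoliubov (see \cite{BF}).

A \emph{layer} at time $t$ with step $\tau>0$ is a unitary
\begin{align*}
\beta^0_t\Big(\exp i\tau\sum_{k=0}^d\wick{\phi^k}(g_k)\Big),
\end{align*}
with real bounded coefficient functions $g_k$ of compact support. A \emph{circuit} on $[0,s]$ is a product of layers at the times $\tau,2\tau,\ldots\leq s$, with earlier times on the left. Cutting the coefficient functions at a point splits a layer into two commuting layers. Layers with spacelike separated supports commute.

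The basic estimate says that changing a circuit close to the light ray has little effect.

\begin{lemma}\label{lem:strip}
Let $Z,Z'$ be circuits on $[0,s]$ with the same step, and let $0<\eps\leq1$. Assume that at each time $t$, their coefficient functions are bounded by $K$, vanish for $x<t$, and agree for $x>t+\eps$. Then
\begin{align*}
\|(Z-Z')\Om_0\|\leq CKs\sqrt\eps ,
\end{align*}
where $C$ depends only on $m$ and $d$.
\end{lemma}
\begin{proof}
Split the layer at time $t$ into an inner part, supported in $t<x<t+\eps$, and an outer part, supported in $x>t+\eps$. An inner part commutes with all outer parts at later times, because their supports are spacelike separated. Hence $Z=Z_{\rm out}Z_{\rm in}$ and $Z'=Z_{\rm out}Z_{\rm in}'$ with the same unitary $Z_{\rm out}$.

For unitaries $G_j$, we have $\|(G_1\cdots G_n-1)\Om_0\|\leq\sum_j\|(G_j-1)\Om_0\|$. Each inner part contributes at most $C\tau K\sqrt\eps$ to this sum, since $\Om_0$ is invariant under $\beta^0$ and the coefficient functions have $L^2$-norm at most $K\sqrt\eps$. Thus $Z_{\rm in}\Om_0$ and $Z'_{\rm in}\Om_0$ both lie within $CKs\sqrt\eps$ of $\Om_0$.
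\end{proof}

For a region $R=\bigcup_{k=1}^n(t_{k-1},t_k]\times I_k$ with $0=t_0<\ldots<t_n=s$, define
\begin{align*}
S[R]=e^{i(t_1-t_0)H_{I_1}}\cdots e^{i(t_n-t_{n-1})H_{I_n}}\,e^{-isH_0}.
\end{align*}
By the Trotter formula, $S[R]$ is the strong limit as $\tau\to0$ of the circuits with layers $\beta^0_t(e^{i\tau V(R_t)})$, where $R_t$ is the section of $R$ at time $t$. These operators have the following locality properties.
\begin{enumerate}
\item[(S1)] If the backward light cone of the symmetric difference of $R$ and $R'$ meets $t=0$ within $\overline J$, then $S[R]S[R']^*\in\R(J)$. This operator depends only on the parts of $R$ and $R'$ in that cone. The choice $R'=\emptyset$, $S[R']=1$, is allowed.
\item[(S2)] Let $x\in\R(I)$. Then $S[R]\beta^0_s(x)S[R]^*$ depends only on the part of $R$ in the backward cone of $\{s\}\times I$. It equals $\beta_s(x)$ if $R$ contains all points of this cone with $t>0$. Similarly, $S[R]^*xS[R]$ depends only on the part of $R$ in the forward cone of $\{0\}\times I$.
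\end{enumerate}
For circuits, one verifies this by evaluating the products from the inside outwards. At each step, the parts of the two new layers that lie outside the relevant cone commute with the operator obtained so far, and cancel. The statements then pass to the strong limit.

\begin{proposition}\label{prop:cocycle}
There is a characteristic cocycle from the free flow $\alpha^0$ to the interacting flow $\alpha$.
\end{proposition}
\begin{proof}
Let $L\geq2s+1$ and $0<\eps\leq1$. An \emph{$\eps$-staircase} is a left continuous step function $c$ on $(0,s]$ with $t\leq c(t)\leq t+\eps$. Put
\begin{align*}
R(c,L)=\{(t,x):0<t\leq s,\ c(t)<x<L\}.
\end{align*}
By (S1), $S[R(c,L)]\in\R(0,L+s)$. For two $\eps$-staircases $c,c'$, Lemma~\ref{lem:strip} applies to the approximating circuits and gives
\begin{align*}
\big\|\big(S[R(c,L)]-S[R(c',L)]\big)\Om_0\big\|\leq Cs\sqrt\eps .
\end{align*}
As $\Om_0$ is separating for $\R(0,L+s)$, the strong limit
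\begin{align*}
Y_L(s):=\slim_{\eps\to0}S[R(c,L)]\in\R(0,L+s)
\end{align*}
exists. It is an isometry, and independent of the choice of staircases. We check the three conditions of Def.~\ref{def:cocycle}.

i) For $x\in\R(\eps,L-2s)$, the spatial shift of $x$ by $s$ is localized in $(s+\eps,L-s)$. The backward cone of $\{s\}\times(s+\eps,L-s)$ has the sections $(t+\eps,L-t)$, which lie in $R(c,L)$. So $S[R(c,L)]\,\alpha^0_s(x)=\alpha_s(x)\,S[R(c,L)]$ by (S2). Now let $\eps\to0$. The algebras $\R(\eps,L-2s)$ generate $\R(0,L-2s)$, and i) follows.

ii) Let $c$ and $c'$ be $\eps$-staircases on $(0,s]$ and $(0,s']$. Continue $c$ by $t\mapsto s+c'(t-s)$ to an $\eps$-staircase $c''$ on $(0,s+s']$. Directly from the definition,
\begin{align*}
S[R(c'',L)]=S[R(c,L)]\;\alpha^0_s\big(S[R(c',L-s)]\big),
\end{align*}
and ii) follows in the limit.

iii) The operator $Y_L(s)^*xY_L(s)$ is the weak limit of $S[R(c,L)]^*xS[R(c,L)]$, which is independent of large $L$ by (S2). For the other map, let $R_L=(0,s]\times(s+1,L)$. By (S1), $S[R(c,L)]S[R_L]^*$ is independent of $L\geq2s+1$. Hence $Y_L(s)=Y S[R_L]$ with an isometry $Y$ that does not depend on $L$. By (S2), applied to $\beta^0_{-s}(x)$, the operator $S[R_L]xS[R_L]^*$ is independent of large $L$.
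\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
By Prop.~\ref{prop:cocycle} and Prop.~\ref{prop:criterion}, there is a translation covariant isomorphism $\theta$ from $\A_0$ onto $\A$. Let $q$ be the constant from Lemma~\ref{lem:ground}, and set
\begin{align}\label{eq:defw}
w(f):=e^{-iq\int f}\,\theta(w_0(f)).
\end{align}
This gives a) and the description of $\A(I)$ in b). By a), the map $w_0(f)\Om_0\mapsto w(f)\Om$ extends to a unitary $\F\to\Hil_\loc$. It intertwines the Weyl operators and the translations, which proves the rest of b). Part c) follows from Lemma~\ref{lem:free}~b) and Prop.~\ref{prop:criterion}~c).\hfill$\square$

\subsection{Analysis of the transverse generator}\label{sec:proof2}

We now assume (V1)--(V3) and proceed in two steps. First we compute $P_-$ on the time-zero coherent states $W_f\Om$. Then we show that $W_f\Om$ is close to $w(f)\Om$ when $f$ has small support.

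For real $f\in C_c^\infty(-\frac12,\frac12)$ and $u(x)=f(x/2)$, let
\begin{align*}
D_f:=\int\wick{\big(U(\phi+u)-U(\phi)\big)}\,dx=\sum_{k=1}^d\frac1{k!}\,\wick{U^{(k)}(\phi)}(u^k).
\end{align*}
If $\|f\|_\infty\leq K$ and $\supp f$ lies in an interval of length $s$, then by (V3)
\begin{align}\label{eq:Dbounds}
\|D_f\Om\|\leq C_K\sqrt s,\qquad\langle\Om,D_f\Om\rangle=2\int U_\eff(f(r))\,dr .
\end{align}

\begin{lemma}\label{lem:Pminus}
For such $f$, the vector $W_f\Om$ lies in the domain of $P_-$, and $P_-W_f\Om=W_fD_f\Om$.
\end{lemma}
\begin{proof}
Write $W=W_f$, $D=D_f$ and $B=\pi(u')-\phi(u'')+\int u'^2$. The operator $W$ and its adjoint preserve $C^\infty(H_0)$. On this domain,
\begin{align*}
W^*H_IW=H_I+D+B
\end{align*}
for large $I$. So $C^\infty(H_0)$ is a core for $W^*H_IW$, and Chernoff's product formula \cite{Chernoff} applies to $e^{i\tau H_I}G_\tau$, where $G_\tau=e^{i\tau D}e^{i\tau B}$. It gives
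\begin{align*}
\Gamma_t:=W^*\beta_t(W)=\slim_{\tau\to0}\;\beta_\tau(G_\tau)\,\beta_{2\tau}(G_\tau)\cdots\beta_{n\tau}(G_\tau),\qquad n=\lfloor t/\tau\rfloor .
\end{align*}
For bounded $t\geq0$, all these unitaries lie in one algebra $\R(J)$. Hence the limit also holds on $\Hil$.

By (V3), $(G_\tau-1)\Om=i\tau(D+B)\Om+o(\tau)$. Expanding the product telescopically and using dominated convergence, we obtain
\begin{align*}
W^*e^{itH}W\Om-\Om=(\Gamma_t-1)\Om=i\int_0^t\Gamma_{t'}\,e^{it'H}(D+B)\Om\,dt'.
\end{align*}
Thus $W\Om$ lies in the domain of $H$, and $HW\Om=W(D+B)\Om$.

The spatial translates of $W$ are the Weyl operators with translated data. By (V3) they can be differentiated on $\Om$, and the Weyl relations give $\Pmom W\Om=-WB\Om$. Adding the two formulas proves the lemma.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $f\in C_c^\infty(0,s)$ be real, with $s\leq\frac12$ and $\|f\|_\infty\leq K$. Then
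\begin{align*}
\min_{|z|=1}\|w(f)\Om-zW_f\Om\|\leq C_K\,s^{3/2}.
\end{align*}
\end{proposition}
\begin{proof}
We move the wave $f(\frac{t+x}2)$ forward in time in small steps, and at each step leave behind the piece that has reached the light ray. In this proof, $\simeq$ denotes equality up to a phase.

Let $\delta=s/N$ and $t_k=k\delta$. Fix a smooth increasing function $\chi$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and put
\begin{align*}
f_{\geq k}(r)=\chi(r/\delta-k)f(r),\qquad f_k=f_{\geq k}-f_{\geq k+1}.
\end{align*}
Then $\supp f_k\subset[t_k,t_{k+2}]$. For large $N$ we have $f_{\geq0}=f$, $f_{\geq N}=0$ and $\sum_{k=0}^{N-1}|f_k|=|f|$. Let
\begin{align*}
A_k(g):=\alpha_{t_k}\big(W_{g(\cdot+t_k)}\big),\qquad X_N:=A_0(f_0)A_1(f_1)\cdots A_{N-1}(f_{N-1}).
\end{align*}
Thus $A_k(g)$ is the Weyl operator of the interacting fields at time $t_k$ with the data of the wave $g(\frac{t+x}{2})$.

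\medskip\noindent
\emph{Step 1: $X_N\Om$ is close to $W_f\Om$.} The translation by $(\delta,\delta)$ is the spatial shift by $2\delta$ followed by the translation by $(\delta,-\delta)$. Hence $A_{k+1}(g)=\Ad e^{i\delta P_-}(A_k(g))$. By Lemma~\ref{lem:Pminus} and \eqref{eq:Dbounds},
\begin{align*}
\big\|\big(A_{k+1}(f_{\geq k+1})-A_k(f_{\geq k+1})\big)\Om\big\|\leq C_K\,\delta\sqrt s .
\end{align*}
Furthermore, $A_k(f_{\geq k})\simeq A_k(f_k)A_k(f_{\geq k+1})$ by the Weyl relations. Starting from $W_f=A_0(f_{\geq0})$, we use these two facts alternately, always on the factor next to $\Om$. After $N$ steps this gives
\begin{align}\label{eq:step1}
\min_{|z|=1}\|X_N\Om-zW_f\Om\|\leq C_K\,s^{3/2}.
\end{align}

\medskip\noindent
\emph{Step 2: up to phases, $X_N\to w(f)$ strongly.} All operators involved lie in a fixed algebra $\R(J)$, so we may work in Fock space. Fix a large $L$, and write $Y(t)=Y_L(t)$, $Y(0)=1$. The identity $Y_L(t)Y_L(t)^*=e(t)=1$ holds for all $t\leq s$ and $L\geq2s+1$, by the proof of Prop.~\ref{prop:cocycle}~iii). By Def.~\ref{def:cocycle}~i),
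\begin{align*}
A_k(f_k)=Y(t_k)\,b_k\,Y(t_k)^*,\qquad b_k:=\alpha^0_{t_k}\big(W_{f_k(\cdot+t_k)}\big).
\end{align*}
Put $y_k=Y(t_k)^*Y(t_{k+1})=\alpha^0_{t_k}(Y_{L-t_k}(\delta))$ and $B_k=b_0\cdots b_k$. Then $Y(s)=y_0\cdots y_{N-1}$, and
\begin{align}\label{eq:XN}
X_N=Y'\,B_{N-1}\,Y(s)^*,\qquad Y':=(B_0y_0B_0^*)\cdots(B_{N-1}y_{N-1}B_{N-1}^*).
\end{align}

The operator $b_k$ is the Weyl operator of the Klein--Gordon solution $v_k$ that has the same Cauchy data at time $t_k$ as $f_k(\frac{t+x}2)$. By Lemma~\ref{lem:free}~a) and translation invariance, the one-particle norm of $v_k-u_{f_k}$ is $O(\delta^{3/2})$. Hence $\sum_kv_k\to u_f$ in this norm, and $B_{N-1}\to w_0(f)$ strongly, up to phases.

It remains to show that $Y'\to Y(s)$. For $t_k\leq t\leq s$, the solution $v_k$ vanishes for $x>t+4\delta$. The difference $v_k-f_k(\frac{t+x}2)$ is the retarded solution for the source $-m^2f_k(\frac{t+x}2)$, starting at time $t_k$. It is bounded by $CK\delta$, because the Green function is bounded and the source is supported in a strip of width $4\delta$. So on the time interval $[t_k,t_{k+1}]$, the function $v_0+\ldots+v_k$ is bounded by $CK$ and vanishes for $x>t+4\delta$.

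By construction, $y_k$ is an iterated strong limit of products of layers at times in $(t_k,t_{k+1}]$, supported in $x>t$. Conjugation by $B_k$ replaces $\phi$ by $\phi-(v_0+\ldots+v_k)$ in these layers. This changes their coefficient functions only for $t<x<t+4\delta$, and keeps them bounded uniformly in $N$. Lemma~\ref{lem:strip} now gives $\|(Y'-Y(s))\Om_0\|=O(\sqrt\delta)$. As $\Om_0$ is separating, $Y'\to Y(s)$ strongly.

By \eqref{eq:XN}, $X_N$ therefore converges, up to phases, to $Y(s)w_0(f)Y(s)^*\simeq w(f)$. Together with \eqref{eq:step1}, this proves the claim.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:hamiltonian}.}
Since $P_-$ commutes with $T$, we may assume $\supp f\subset\Rl_+$ also in b). Put $f_\eps=f(\cdot/\eps)$. The modular group of $\M$ leaves $\M_\loc$ invariant, and hence restricts to the modular group of $\M_\loc$. By Theorem~\ref{thm:main}~b), this implies
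\begin{align*}
\Psi_\eps:=w(f_\eps)\Om=\Lambda(\eps)w(f)\Om .
\end{align*}
The translations $e^{i\eta P_-}$ map $\M$ into itself for $\eta\leq0$, so Borchers' theorem gives $\Lambda(\eps)^*P_-\Lambda(\eps)=\eps P_-$.

By Prop.~\ref{prop:compare}, Lemma~\ref{lem:Pminus} and \eqref{eq:Dbounds}, there are phases $z_\eps$ such that $\Phi_\eps:=z_\eps W_{f_\eps}\Om$ satisfies
\begin{gather*}
\|\Psi_\eps-\Phi_\eps\|=O(\eps^{3/2}),\qquad\|P_-\Phi_\eps\|=O(\eps^{1/2}),\\
\langle\Phi_\eps,P_-\Phi_\eps\rangle=\eps E,\qquad E:=2\int U_\eff(f(r))\,dr .
\end{gather*}

a) It suffices to show that $z_\eps\to1$. We have $z_\eps\om(W_{f_\eps})\to e^{-\frac12\langle f,f\rangle}>0$. The intersection of the algebras $\R(-\eps,\eps)$ is trivial, so all weak limit points of $W_{f_\eps}$ are scalars. Hence $\om(W_{f_\eps})-\langle\Om_0,W_{f_\eps}\Om_0\rangle\to0$. As the free expectation values are positive, $z_\eps\to1$.

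b) Let $F=e^{i\eps P_-}-1$. Both $\|F\Phi_\eps\|$ and $\|F^*\Phi_\eps\|$ are $O(\eps^{3/2})$. Therefore
\begin{align*}
\langle\Psi_\eps,F\Psi_\eps\rangle=\langle\Phi_\eps,F\Phi_\eps\rangle+O(\eps^3)=i\eps^2E+O(\eps^3),
\end{align*}
where the second equality uses $|e^{iy}-1-iy|\leq\frac12y^2$. With $\eta=\eps^2$, this becomes
\begin{align*}
\langle w(f)\Om,e^{i\eta P_-}w(f)\Om\rangle=1+i\eta E+O(\eta^{3/2}),\qquad\eta\searrow0 .
\end{align*}
Let $\nu$ be the spectral measure of $P_-$ in the vector $w(f)\Om$. The real part of the last formula reads $\int(1-\cos\eta p)\,d\nu(p)=O(\eta^{3/2})$. Averaging over $0<\eta<2/p_0$ shows that $\nu([p_0,\infty))=O(p_0^{-3/2})$. So $\nu$ has a finite first moment, and the imaginary part shows that this moment equals $E$.\hfill$\square$

\section{Conclusion and Outlook}\label{sec:conclusion}

The warped convolutions studied in \cite{LS} and the polynomial interactions studied here deform the same free field, with opposite effects on the light ray. The former destroy all local observables. The latter leave the local net and its vacuum unchanged, and show up in the transverse generator $P_-$. Prop.~\ref{prop:criterion} is a way of excluding the singular case that does not require writing down an element of the relative commutant. Its application to $P(\phi)_2$ used only the locality of the interaction, the Trotter formula, and the $L^2$-bound in Lemma~\ref{lem:strip}.

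Our results do not distinguish between the standard and the intermediate case. By Theorem~\ref{thm:main}~c),
\begin{align*}
\M=\bigcap_{s>0}\big(\M_\loc\vee\alpha_s(\M)\big),
\end{align*}
and uniqueness of the vacuum gives $\bigcap_s\alpha_s(\M)=\Cl1$. The inclusion is therefore standard if and only if the intersection and the join can be exchanged here. This is a question about light-like infinity, which our local estimates do not reach.

Likewise, \eqref{eq:burkardt} determines expectation values and not the selfadjoint operator $P_-$. Numerical work indicates that different equal-time couplings can lead to the same renormalized light-front coupling \cite{FKW}. By Theorem~\ref{thm:hamiltonian}, this cannot be attributed to a non-perturbative correction to $U_\eff$ in the coherent state energies. It would be interesting to know whether it reflects a choice of selfadjoint realization of $P_-$, or a failure of $\Hil_\loc=\Hil$ at strong coupling.

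\end{document}
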